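\documentclass[english,twocolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\begin{document}

\title{Operating an atomtronic SQUID beyond its phase coherence length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a ring condensate with a moving barrier can have a sharply quantized response even if it is much longer than its thermal coherence length $l_\phi$. The ring is cut, stirred for the time that sound needs to travel once around it, and reconnected. At that moment the thermal phase noise across the barrier cancels in an echo. In the sound wave limit we prove that this protocol gives the steepest steps, and the least coherent phonon excitation, of all barrier protocols of equal duration. For the nonlinear one-dimensional lattice Gross-Pitaevskii dynamics we prove an error exponent that exceeds that of a thermally relaxed SQUID by a factor of order $(L/\xi)^{1/3}$ or more, where $L$ is the circumference and $\xi$ the healing length. The operating condition $L\lesssim l_\phi$ is thereby relaxed to $L\ll l_\phi^{3/2}/\xi^{1/2}$, up to logarithmic factors.
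\end{abstract}
\maketitle

\section{Introduction}

A toroidal Bose-Einstein condensate with a weak link responds to rotation as a superconducting loop responds to magnetic flux. Quantized phase slips, hysteresis and the interference of currents have been observed in such atomtronic SQUIDs, Refs.~\cite{experiments}. How well the device works depends on the way the barrier is raised, moved and lowered.

Mathey and Mathey studied this question in Ref.~\cite{mathey}, using Truncated Wigner simulations. They found less heating if the barrier is raised before it is accelerated, and steeper steps of the phase winding if it is lowered slowly. They identified the ratio $L/l_\phi$ of circumference and coherence length as the figure of merit, which has to be kept small. The two-barrier SQUID of Ref.~\cite{kiehn} likewise waits about two seconds for the winding to relax. In the experiment of Ref.~\cite{sabharwal}, slow reconnection of a cut ring indeed became unreliable once phase fluctuations were large. Adiabatic paths were designed in Ref.~\cite{obiol}, and stirring was optimized by machine learning in Refs.~\cite{haug,simjanovski}. The last of these found no universal optimum, but suggested that a well-timed removal of the barrier could help. Phase imprinting, Refs.~\cite{imprint}, quickly prepares a prescribed winding, but does not provide a response to rotation.

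In this paper we remove the restriction on $L/l_\phi$. Rather than waiting for the phonons to damp, we reconnect the ring when they refocus. We first solve the optimization problem in the sound wave limit, over all time dependences of the barrier strength and velocity. The smallest step width that can be reached in a time $t$ is proportional to $\sqrt{t_e/t-1}$, where $t_e=L/v_s$ and $v_s$ is the speed of sound. It vanishes at $t=t_e$, at any temperature. We then prove that the effect survives dispersion and all nonlinear terms of a lattice model. There the error probability tends to zero in a limit in which $L/l_\phi$ diverges, and in which a relaxed SQUID has no reliable output.

Several ingredients are known. Reversal of the flow by a barrier was studied in Refs.~\cite{reversal}, the damping of a junction by its phonon modes in Ref.~\cite{polo}, and phonon recurrences in a box were observed in Ref.~\cite{rauer}. Oscillations of the winding with period $2t_e$ appear in Ref.~\cite{mathey} as an unwanted effect. Rotation sensors based on collective modes are discussed in Refs.~\cite{sensors}. To our knowledge, the use of the recurrence to remove the thermal broadening of the SQUID steps, the proof of its optimality, and the nonlinear error bound are new.

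Section~\ref{method} introduces the model and the relaxed SQUID that we compare to. We derive the echo in Sect.~\ref{dynamics}, show that it is optimal in Sect.~\ref{optimal}, and treat the nonlinear dynamics in Sect.~\ref{nonlinear}. Section~\ref{conclude} contains our conclusions.

\section{Model and method}\label{method}

We consider a thin ring of radius $\rho_0$, circumference $L=2\pi\rho_0$ and line density $n_{1D}=N/L$. As in Ref.~\cite{mathey}, we assume that thermal fluctuations dominate over quantum fluctuations, and propagate a classical field with random initial conditions. The barrier rotates at the frequency $\omega_s$. The flux and the noise strength are
\begin{equation}
f=\frac{\omega_s}{\omega_0},\qquad
\sigma^2=\frac{mk_BTL}{\hbar^2n_{1D}}=\frac{2L}{l_\phi},
\end{equation}
with $\omega_0=\hbar/(m\rho_0^2)$, and $l_\phi$ as in Refs.~\cite{mathey,phasefluct}.

We use $M$ lattice sites with spacing $l$, and represent the barrier by a tunable link between the sites $M$ and $1$. In the frame of the barrier,
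\begin{align}
H={}&J\sum_{j=1}^{M-1}|\psi_{j+1}e^{-ia}-\psi_j|^2
+\gamma J|\psi_1e^{-ia}-\psi_M|^2\nonumber\\
&+\frac U2\sum_{j=1}^M(|\psi_j|^2-\bar n)^2 .\label{H}
\end{align}
Here $J=\hbar^2/(2ml^2)$, $\bar n=n_{1D}l$ and $a=2\pi f/M$. The ring is intact for $\gamma=1$ and cut for $\gamma=0$. We write $\psi_j=\sqrt{\bar n(1+\eta_j)}\,e^{i\phi_j}$ and $r_j=\phi_{j+1}-\phi_j-a\in(-\pi,\pi]$. The phase accumulated from one side of the barrier to the other is
\begin{equation}
\chi=2\pi f+\Theta,\qquad \Theta=\sum_{j=1}^{M-1}r_j .
\end{equation}
The phase winding $w$ is the integer nearest to $\chi/2\pi$. Initially the ring is intact, at rest, and thermal with $w=0$.

In Sects.~\ref{dynamics} and \ref{optimal} we use the sound wave limit of Eq.~(\ref{H}), in which the bulk is linearized at long wavelengths while the link stays nonlinear. The phase $\phi(x,t)$ then obeys the wave equation on $0<x<L$, and $\chi=\phi(L)-\phi(0)$. The combinations $u_\pm=\partial_x\phi\mp\partial_t\phi/v_s$ travel with the velocities $\pm v_s$, and carry the energy
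\begin{equation}
E=\frac{\hbar^2n_{1D}}{4m}\int_0^L(u_+^2+u_-^2)\,dx .\label{E}
\end{equation}
The current relative to the barrier equals the Josephson current, so that
\begin{equation}
\partial_x\phi\big|_{x=0,L}=\frac{2\pi f}{L}-\frac{\Gamma(t)}{2v_s}\sin\chi .\label{bc}
\end{equation}
The rate $\Gamma\geq0$ is proportional to the critical current, and $\Gamma\to\infty$ is the intact ring. By Eq.~(\ref{E}), the initial $u_\pm$ are independent white noises of strength $2\sigma^2/L$, conditioned on $\chi=0$.

We compare to a relaxed SQUID, by which we mean a ring that has reached thermal equilibrium in the frame of the barrier. This is the state that the protocols of Refs.~\cite{mathey,kiehn} aim for. The probability density of $\chi$ is then
\begin{equation}
W(\chi)\propto e^{-(\chi-2\pi f)^2/2\sigma^2}\,V(\chi),\label{W}
\end{equation}
where $V$ is the $2\pi$-periodic Boltzmann factor of the link. It satisfies $W(\chi)=e^{2\pi^2/\sigma^2}\sqrt{W(\chi-2\pi)W(\chi+2\pi)}$. Let $P_n$ be the probability of $w=n$. The Cauchy-Schwarz inequality gives $P_n\leq e^{2\pi^2/\sigma^2}\sqrt{P_{n-1}P_{n+1}}$. Because the root is at most $(1-P_n)/2$,
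\begin{equation}
P_n\leq\frac{1}{1+2e^{-2\pi^2/\sigma^2}} .\label{relaxed}
\end{equation}
This holds for every barrier height and every $f$. It is the quantitative form of the requirement $L\lesssim l_\phi$.

\section{Phase dynamics at the barrier}\label{dynamics}

At the two sides of the barrier we have $\partial_t\phi(L)=v_s[\partial_x\phi(L)-u_+(L)]$ and $\partial_t\phi(0)=v_s[u_-(0)-\partial_x\phi(0)]$. For $t\leq t_e$ the incoming waves $u_+(L,t)$ and $u_-(0,t)$ have not yet met the barrier, and are given by the initial state. With Eq.~(\ref{bc}) we obtain
\begin{equation}
\chi(t)=Y(t)-\int_0^t\Gamma(t')\sin\chi(t')\,dt' ,\label{chi}
\end{equation}
where, with $s=t/t_e$,
\begin{equation}
Y=4\pi fs-\int_{L-sL}^Lu_+(x,0)\,dx-\int_0^{sL}u_-(x,0)\,dx .
\end{equation}
Without the condition $\chi(0)=0$, the sum of the two integrals would be a Brownian motion of variance $4\sigma^2s$. At $s=1$ this sum is $\int(u_++u_-)dx=2\chi(0)$. The initial condition therefore pins its end point, and
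\begin{equation}
Y=4\pi fs+2\sigma B(s).\label{bridge}
\end{equation}
Here $B$ is a standard Brownian bridge, with $B(0)=B(1)=0$ and variance $s(1-s)$.

This suggests the following sequence, which we call the echo protocol. We cut the ring at $t=0$, stir at constant velocity, and reconnect at $t=t_e$. While the ring is cut, $\chi=Y$. Its fluctuations grow until $t_e/2$ and then shrink again, and
\begin{equation}
\chi(t_e)=4\pi f\label{echo}
\end{equation}
in every realization. The final winding is the integer nearest to $2f$. The steps lie at $f=1/4+n/2$, and have no thermal width. The reason is that after the time $t_e$ the fluctuations in the cut ring are the mirror image of the initial ones. The two ends had equal phases when they were separated, so their fluctuations agree again when they are joined.

The switching need not be instantaneous. Let $\Gamma(t)$ be arbitrary during the first and the last interval of length $\tau\leq t_e/2$, and zero in between. We define the mismatch $\alpha=|4\pi f-2\pi n|$, and assume $\delta=\pi-\alpha>0$. Let $\Lambda$ be the larger of the maximum of $|Y|$ in the first interval and the maximum of $|Y-4\pi f|$ in the last, and suppose that $\Lambda<\delta/2$. The difference $R=\chi-Y$ obeys $\dot R=-\Gamma\sin(R+Y)$. In the first interval $R$ cannot leave $[-\Lambda,\Lambda]$, because just outside of this range the sine has the sign of $R$. It is then constant until the last interval. There, for the same reason, $|R+4\pi f-2\pi n|$ cannot exceed $\alpha+\Lambda$. Hence $|\chi(t_e)-2\pi n|\leq\alpha+2\Lambda<\pi$, and $w=n$.

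If $4\pi|f|\tau/t_e\leq\delta/4$, a failure thus requires $|B|\geq\delta/(8\sigma)$ in one of the two intervals. We write $B(s)=(1-s)B_0(s/(1-s))$, with a Brownian motion $B_0$, and use the reflection principle and the symmetry $s\to1-s$. This gives
\begin{equation}
P(w\neq n)\leq4\exp\Big(-\frac{\delta^2\,l_\phi}{512\,v_s\tau}\Big)
\end{equation}
for all ramp shapes. The numerical constant is crude. The circumference has dropped out, and $l_\phi$ is now compared to the distance that sound travels during the switching.

Next we include dispersion, within Bogoliubov theory. The cut ring has the modes $\cos(qx)$, with $q=\pi k/L$, $\omega_k=v_sq\sqrt{1+q^2\xi^2/2}$ and $\xi=\hbar/(\sqrt2mv_s)$. In its thermal state, $\chi-2\pi f$ is a Gaussian process with the covariance $\sigma^2G(t)$, where
\begin{equation}
G(t)=\sum_{k\ \mathrm{odd}}\frac{8}{\pi^2k^2}\cos\omega_kt .
\end{equation}
Our initial state is this state conditioned on $\chi(0)=0$. Therefore $\chi(t)$ is Gaussian, with mean $2\pi f(1-G)$ and variance $\sigma^2(1-G^2)$. The steps are error functions of $f$, with the width
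\begin{equation}
\Delta=\frac{\sigma}{2\pi}\sqrt{\frac{1+G}{1-G}} .
\end{equation}
For $L\gg\xi$ we expand $\omega_kt_e\simeq\pi k+q^3\xi^2L/4$ and replace the sum by an integral,
\begin{align}
1+G(t_e)&\simeq\frac{4}{\pi L}\int_0^\infty\frac{1-\cos(q^3\xi^2L/4)}{q^2}\,dq\nonumber\\
&\approx0.94\,(\xi/L)^{2/3}.
\end{align}

As an illustration we insert the values of Ref.~\cite{mathey}, which are $L=124.4\,\mu$m, $\xi=0.9\,\mu$m, $l_\phi=336\,\mu$m and $v_s=2.1\,$mm/s. Then $t_e=59\,$ms, while the sequence used there takes $1.3\,$s. The slope at a step is $1/(\sqrt{2\pi}\Delta)\approx22$. Equation~(\ref{W}) gives $\sqrt{2\pi}/\sigma\approx2.9$ for a relaxed cut ring that is reconnected suddenly, and $\pi^2/\sigma^2\approx13$ if equilibrium is maintained until the barrier is gone. A factor of two of the gain comes from the halved spacing of the steps. These numbers refer to an ideal thin barrier.

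\section{The optimal barrier protocol}\label{optimal}

We return to the sound wave limit, and consider all protocols of duration $t=st_e$, with $0<s<1$. We allow any $\Gamma(t)$, any additional prescribed motion of the barrier, and feedback based on the past values of $\chi$. We only require that the protocol does not depend on $f$, which is the quantity to be detected. Let $F_n(f)$ be the probability of $w\geq n$ at the end, and $\Phi$ the standard normal distribution function. We show that, for all $n$ and $f'>f$,
\begin{equation}
F_n(f')\leq\Phi\Big(\Phi^{-1}(F_n(f))+\frac{f'-f}{\Delta_{\min}}\Big),\label{NP}
\end{equation}
with
\begin{equation}
\Delta_{\min}=\frac{\sigma}{2\pi}\sqrt{\frac{t_e}{t}-1}.\label{Dmin}
\end{equation}
In words, no step rises faster than an error function of width $\Delta_{\min}$.

An additional motion of the barrier only adds a known term to Eq.~(\ref{chi}). For every protocol, the final winding is therefore a functional of the path $Y$ on $[0,t]$, and this functional does not involve $f$. Given the end point $Y(t)$, the path in Eq.~(\ref{bridge}) is a Brownian bridge from $0$ to $Y(t)$, whose distribution does not involve $f$ either. Hence $F_n(f)=\langle\varphi(Y(t))\rangle$, with a fixed function $0\leq\varphi\leq1$. Now $Y(t)/(4\pi s)$ is Gaussian, with mean $f$ and standard deviation $\Delta_{\min}$. The ratio of its densities for $f'$ and $f$ increases with $Y(t)$. By the Neyman-Pearson lemma \cite{lehmann}, among all $\varphi$ with a given $F_n(f)$ a threshold function maximizes $F_n(f')$. For a threshold function, Eq.~(\ref{NP}) is an equality, which proves the bound.

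If the ring is kept cut and then reconnected suddenly, $w\geq n$ is the threshold event $Y(t)>2\pi(n-1/2)$. This protocol thus attains the bound, at all steps and for every duration. It also follows that $t_e$ is the shortest time in which a perfectly sharp response is possible.

The same protocol minimizes the phonon pulse, which is the second objective of Ref.~\cite{mathey}. Suppose that a protocol of duration $st_e$, with $s\leq1$, reaches $\langle\chi\rangle=2\pi n$. Then $\int(\langle u_+\rangle+\langle u_-\rangle)dx=4\pi n$. Each of the two averages vanishes outside an interval of length $sL$ next to the barrier. By Eq.~(\ref{E}) and the Cauchy-Schwarz inequality, the averaged fields carry at least the energy $E_n/s$, where $E_n=N\hbar\omega_0n^2/2$ is the energy of the desired flow. The excess, which is stored in coherent phonons, obeys
\begin{equation}
E_{\rm ph}\geq E_n\Big(\frac{t_e}{t}-1\Big).\label{heat}
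\end{equation}
For $\Gamma=0$ and $f=n/(2s)$, Eq.~(\ref{bc}) gives $\langle u_\pm\rangle=4\pi f/L$ on these intervals, so that equality holds. In particular, the echo protocol at $\omega_s=n\omega_0/2$ creates the winding $n$ and leaves no phonon pulse.

\section{Nonlinear dynamics}\label{nonlinear}

For $L>l_\phi$ it is not evident that the interaction of thermal phonons can be neglected up to the time $t_e$. We therefore treat the equations of motion of Eq.~(\ref{H}) without approximation.

We measure time in units of $\hbar/2J$, and set $\kappa=U\bar n/2J$ and $\vartheta=k_BT/(2J\bar n)$. Then $\sigma^2=M\vartheta$, $t_e=M/\sqrt\kappa$ and $L/\xi=\sqrt{2\kappa}\,M$. With $z=(\eta,r)\in\mathbb R^{2M-1}$ we have $H=2J\bar n\,(h+\gamma h_b)$, where
\begin{gather}
h=\sum_{j=1}^{M-1}\epsilon(\eta_j,\eta_{j+1},r_j)+\frac\kappa2\sum_{j=1}^M\eta_j^2,\\
\epsilon(\eta,\eta',r)=1+\frac{\eta+\eta'}2-\sqrt{(1+\eta)(1+\eta')}\cos r,\nonumber
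\end{gather}
and $h_b=\epsilon(\eta_M,\eta_1,\chi)$. Let $\mathcal B_b$ be the box in which all $|z_i|\leq b$, for a sufficiently small $b$ that depends only on $\kappa$. The initial state is the Gibbs state for $f=0$ and $\gamma=1$, restricted to $z\in\mathcal B_{b/2}$ and $|\chi|\leq b/2$. This restriction selects zero winding and excludes deep solitons. It is not imposed on the dynamics.

Our result is the following. For each $\kappa>0$ there are positive constants $c_0,c_1,C_0,C$ with this property. Let $n$ be an integer, $\alpha=|4\pi f-2\pi n|$, and
\begin{equation}
0<\delta\leq\pi-\alpha,\qquad M\delta^4\geq C_0(1+f^2)^3 .\label{hyp}
\end{equation}
Cut the ring and start stirring at $t=0$, and at $t=t_e$ set
\begin{equation}
\gamma=\min\{1,\;c_1\delta^2/(\alpha+\delta)^4\}.\label{gamma}
\end{equation}
Then, for any $t_h\geq t_e$, we have $w=n$ throughout $[t_e,t_h]$, except with a probability
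\begin{equation}
P_{\rm err}\leq CM\sqrt{\frac{t_h}{\delta}}\,
\exp\Big(-\frac{c_0\,\delta^{4/3}M^{1/3}}{4\sigma^2}\Big).\label{main}
\end{equation}

Around the center of each plateau, for $\alpha\leq\delta\leq\sqrt{c_1}/4$, the barrier is removed completely. Further out, Eq.~(\ref{gamma}) leaves a weak link, which limits the energy released by the reconnection. At fixed $\sigma$ and bounded $f$ we can take $\delta=M^{-1/4}\ln M$, so that the steps become sharp as $M\to\infty$. At fixed $f$ and $\delta$ the error tends to zero whenever $\sigma^2\ln M/M^{1/3}\to0$, even for hold times that grow as a power of $M$. Up to logarithms this is the condition $L\ll l_\phi^{3/2}/\xi^{1/2}$.

We prove Eq.~(\ref{main}) by estimating the errors in the Gibbs state of the cut ring, and then transferring the estimate to the actual initial state. The idea of controlling nonlinear terms through their norms in an invariant Gibbs state is taken from Refs.~\cite{carati}. Below, $c$ and $C$ denote positive constants that depend only on $\kappa$. We choose $b$, $c_1$ and $c_0$ small, in this order, and then $C_0$ large. We define
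\begin{equation}
p=\frac{c_0\,\delta^{4/3}M^{-2/3}}{\vartheta}
=\frac{c_0\,\delta^4}{\vartheta}\,(M\delta^4)^{-2/3},\label{p}
\end{equation}
so that the exponential in Eq.~(\ref{main}) is $e^{-p/4}$. We assume $p\geq4\ln M$, since the claim is empty otherwise. Then $\vartheta$ and $Me^{-c/\vartheta}$ are small, $p\vartheta\leq1$, and $e^{-c\delta^4/\vartheta}\leq e^{-p}$.

\emph{Thermal fluctuations.} Let $\mu$ be the probability measure $Z^{-1}e^{-h/\vartheta}dz$ on $\mathcal B_b$, with averages $\langle\cdot\rangle$ and norms $\|F\|_q=\langle|F|^q\rangle^{1/q}$. With $(D\eta)_j=\eta_{j+1}-\eta_j$ we write
\begin{equation}
\partial_\eta h=(\kappa+\tfrac14D^TD)\eta+\mathcal N^\eta,\qquad
\partial_rh=r+\mathcal N^r .
\end{equation}
Each component of $\mathcal N$ depends on at most five neighboring coordinates, and is at least quadratic in them. For small $b$, the Hessian of $h$ on $\mathcal B_b$ is therefore at least $\lambda=\min(\kappa,1)/2$. A Gibbs measure on a convex set with this property obeys a logarithmic Sobolev inequality \cite{bobkov}, which implies \cite{aida}
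\begin{equation}
\|F-\langle F\rangle\|_q\leq\sqrt{q\vartheta/\lambda}\;\big\||\nabla F|\big\|_q ,\qquad q\geq2,\label{moment}
\end{equation}
for smooth $F$, independently of the dimension.

Integration by parts gives $\langle z_i\partial_ih\rangle\leq\vartheta$, because the boundary term is negative. We apply this to the coordinate with the largest $\langle z_i^2\rangle$. For this coordinate the term with $D^TD$ is nonnegative, by the Cauchy-Schwarz inequality, and $|\langle z_i\mathcal N_i\rangle|\leq Cb\langle z_i^2\rangle$. Thus $\langle z_i^2\rangle\leq C\vartheta$ for all $i$. With Eq.~(\ref{moment}) we obtain $\|z_i\|_q\leq C\sqrt{q\vartheta}$, and hence, for $x\geq0$,
\begin{equation}
\mu(|z_i|>x)\leq Ce^{-cx^2/\vartheta},\quad
\langle e^{x|z_i|}\rangle\leq Ce^{Cx^2\vartheta}.\label{tail}
\end{equation}

\emph{The echo.} While the ring is cut, $\dot r=-D\partial_\eta h$ and $\dot\eta=D^T\partial_rh$. This flow conserves $h$ and the phase space volume. If we draw $z(0)$ from $\mu$, and discard the trajectories that leave $\mathcal B_b$ before $t_e$, the distribution of $z(t)$ stays bounded by $\mu$. The norms below refer to the remaining trajectories. We account for the discarded ones afterwards.

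For $1\leq k<M$ we project $r$ onto $\sqrt{2/M}\sin(\pi kj/M)$, and $\eta$ onto $\sqrt{2/M}\cos(\pi k(j-\frac12)/M)$. This gives
\begin{equation}
\dot r_k=d_k(\kappa_k\eta_k+\mathcal N_k^\eta),\quad
\dot\eta_k=-d_k(r_k+\mathcal N_k^r),\label{modes}
\end{equation}
with $d_k=2\sin(\pi k/2M)$ and $\kappa_k=\kappa+d_k^2/4$. The frequencies $\omega_k=d_k\sqrt{\kappa_k}$ satisfy $\omega_kt_e=\pi k+O(k^3/M^2)$. Furthermore, $\Theta=\sum_kg_kr_k$, where $g_k=\sqrt{2/M}\cot(\pi k/2M)$ for odd $k$, and $g_k=0$ for even $k$. We note that $g_k^2\leq M/k^2$ and $g_k^2d_k^2\leq8/M$.

We define the error $X=\Theta(t_e)+\Theta(0)$, so that
\begin{equation}
\chi(t_e)=4\pi f-\chi(0)+X .\label{X}
\end{equation}
We introduce a cutoff $K$, set $\Theta_>=\sum_{k>K}g_kr_k$, and integrate Eq.~(\ref{modes}) for $k\leq K$ by variation of constants. The result is
\begin{equation}
X=\Theta_>(0)+\Theta_>(t_e)+X_{\rm lin}+\int_0^{t_e}Q_{t_e-t}(z(t))\,dt,\label{split}
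\end{equation}
with
\begin{align}
X_{\rm lin}&=\sum_{k\leq K}g_k\big[(1+\cos\omega_kt_e)\,r_k(0)\nonumber\\
&\qquad\qquad+\sqrt{\kappa_k}\sin(\omega_kt_e)\,\eta_k(0)\big],\nonumber\\
Q_t&=\sum_{k\leq K}g_kd_k\big[\cos(\omega_kt)\,\mathcal N_k^\eta
-\sqrt{\kappa_k}\sin(\omega_kt)\,\mathcal N_k^r\big].\nonumber
\end{align}
The functions $\Theta_>$, $X_{\rm lin}$ and $Q_t$ contain only odd $k$. They change sign under the reflection $\eta_j\to\eta_{M+1-j}$, $r_j\to-r_{M-j}$, which preserves $h$ and $\mu$. Their averages therefore vanish.

The first two functions are linear in $z$, with $|\nabla\Theta_>|^2\leq M/K$ and
\begin{equation}
|\nabla X_{\rm lin}|^2\leq C\sum_k\frac{M}{k^2}\min\Big(1,\frac{k^6}{M^4}\Big)\leq CM^{1/3}.
\end{equation}
The third has the form $Q_t=\sum_i\beta_i\mathcal N_i$ in real space, where $\sum_i\beta_i^2\leq CK/M$ by the orthonormality of the modes. Since $\mathcal N$ is local, $|\nabla Q_t|^2\leq C\sum_i\beta_i^2\sum_{i'}z_{i'}^2$, where $i'$ runs over the coordinates that enter $\mathcal N_i$. The triangle inequality for $\|\cdot\|_{p/2}$ gives $\||\nabla Q_t|\|_p^2\leq Cp\vartheta K/M$. We apply Eq.~(\ref{moment}) to each term of Eq.~(\ref{split}), and find
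\begin{equation}
\|X\|_p\leq C\Big[\sqrt{\frac{p\vartheta M}{K}}+\sqrt{p\vartheta}\,M^{1/6}+p\vartheta\sqrt{KM}\Big].
\end{equation}
We choose $K=\lceil(p\vartheta)^{-1/2}\rceil$. With Eq.~(\ref{p}) this becomes
\begin{equation}
\|X\|_p\leq C\delta\big[c_0^{3/4}+c_0^{1/2}(M\delta^2)^{-1/6}\big]\leq\frac{\delta}{4e}.
\end{equation}
By Markov's inequality, $|X|>\delta/4$ has a probability of at most $e^{-p}$. All other trajectories with $|\chi(0)|\leq\delta/4$ arrive at $|\chi(t_e)-2\pi n|\leq\alpha+\delta/2$, by Eq.~(\ref{X}).

\emph{Absence of phase slips.} Inside $\mathcal B_b$, all $|\dot z_i|$ and $|\dot\chi|=|\dot\phi_M-\dot\phi_1|$ are at most $C$, for any $\gamma\leq1$. We inspect the trajectory at times spaced by at most $c\delta$, including $0$ and $t_e$. If it leaves $\mathcal B_b$, it is outside of $\mathcal B_{b/2}$ at the preceding inspection. Before $t_e$ this has a probability of at most $CMe^{-c/\vartheta}$ per inspection, by Eq.~(\ref{tail}).

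To treat the reconnection we set $y=|\eta_1|+|\eta_M|$, $\mathcal E=1-\cos(\alpha+\delta/2)$, and
\begin{equation}
\mathcal G=\cos(\alpha+\tfrac12\delta)-\cos(\alpha+\tfrac34\delta)\geq c\delta^2 .
\end{equation}
For the trajectories found above, $h_b\leq\mathcal E+Cy$ at $t_e$. Thus $h_b\leq\mathcal E+\mathcal G/2$, except with a probability $Ce^{-c\delta^4/\vartheta}$. After removing these exceptions, the phase space density at $t_e$ is at most
\begin{equation}
Z^{-1}\exp\big\{-[h+\gamma(h_b-\mathcal E-\mathcal G/2)]/\vartheta\big\}.\label{density}
\end{equation}
This bound persists at later times, because $h+\gamma h_b$ and the volume are conserved.

The winding can only change if the trajectory leaves the region $z\in\mathcal B_b$, $|\chi-2\pi n|<\alpha+\delta$. At the preceding inspection it is then either outside of $\mathcal B_{b/2}$, or it has $\alpha+3\delta/4\leq|\chi-2\pi n|<\alpha+\delta$. In the first case we use $h_b\geq0$ and $\gamma(\mathcal E+\mathcal G)\leq\gamma(\alpha+\delta)^2\leq c_1$. Equation~(\ref{density}) then bounds the probability by $CMe^{(c_1-c)/\vartheta}$. In the second case $h_b\geq(\mathcal E+\mathcal G)(1-y)$, and the probability is at most
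\begin{align}
&e^{-\gamma\mathcal G/2\vartheta}\big\langle e^{\gamma(\alpha+\delta)^2y/\vartheta}\big\rangle\nonumber\\
&\qquad\leq C\exp\Big[-\frac\gamma\vartheta\Big(\frac{\mathcal G}2-C\gamma(\alpha+\delta)^4\Big)\Big].
\end{align}
By Eq.~(\ref{gamma}), $\gamma(\alpha+\delta)^4\leq c_1\delta^2$ and $\gamma\geq c_1\delta^2/\pi^4$. For small $c_1$, both probabilities are therefore at most $CMe^{-c\delta^4/\vartheta}$.

Let $A\subset\mathcal B_b$ be the set of initial points with $|\chi(0)|\leq\delta/4$ for which the protocol fails. There are at most $Ct_h/\delta$ inspections, and so
\begin{equation}
\mu(A)\leq CM\,(t_h/\delta)\,e^{-p}.\label{muA}
\end{equation}

\emph{The initial state.} Before stirring starts we have $\chi=\Theta$. The initial state is $\mu$, multiplied by $e^{-h_b/\vartheta}/Z'$ and restricted to $z\in\mathcal B_{b/2}$, $|\Theta|\leq b/2$. We first bound the normalization $Z'$. By Eq.~(\ref{tail}), the convex set $z\in\mathcal B_{b/2}$, $y\leq C\sqrt\vartheta$ has a weight of at least $1/2$ under $\mu$. Conditioned on this set, $\Theta$ has a second moment of at most $CM\vartheta$, by Eq.~(\ref{moment}). Its density is even, and it is log-concave, as is every marginal of a log-concave density \cite{prekopa}. The density therefore decreases with $|\Theta|$, so that $|\Theta|\leq\sqrt\vartheta$ has a probability of at least $c/\sqrt M$. There $h_b\leq C\vartheta$, and we conclude that $Z'\geq c/\sqrt M$.

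Setting the barrier in motion applies the shift $S$: $r_j\to r_j-a$, and gives $\chi(0)=\Theta+a$ in terms of the unshifted $\Theta$. Equation~(\ref{hyp}) ensures $|a|\leq\min(\delta/8,b/2)$. Because $h_b\geq c\Theta^2$, the probability of $|\chi(0)|>\delta/4$ is at most $C\sqrt Me^{-c\delta^2/\vartheta}\leq C\sqrt Me^{-p}$. Next, $\partial_r^2\epsilon\leq2$ implies
\begin{equation}
h(z)\geq\tfrac12h(Sz)+\tfrac12h(S^{-1}z)-Ma^2 .\label{shift}
\end{equation}
Both $Sz$ and $S^{-1}z$ lie in $\mathcal B_b$, and $Ma^2/\vartheta=4\pi^2f^2/\sigma^2$. We integrate $e^{-h(z)/\vartheta}$ over all $z\in\mathcal B_{b/2}$ with $Sz\in A$, and use the Cauchy-Schwarz inequality. This gives
\begin{equation}
P_{\rm err}\leq C\sqrt M\Big[e^{4\pi^2f^2/\sigma^2}\sqrt{\mu(A)}+e^{-p}\Big].
\end{equation}
By Eq.~(\ref{hyp}) we have $4\pi^2f^2/\sigma^2\leq p/4$. Inserting Eq.~(\ref{muA}) completes the proof of Eq.~(\ref{main}).

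Finally, we compare to the relaxed SQUID within the same model. A shift of all $r_j$ by $\pm2\pi/M$ changes $w$ by one and leaves $h_b$ unchanged. We use Eq.~(\ref{shift}) for this shift, with $M\geq4\pi/b$, and repeat the argument that led to Eq.~(\ref{relaxed}). In the Gibbs state on $\mathcal B_b$, for any $\gamma$ and $f$, the probability of $w=n$ with $z\in\mathcal B_{b/2}$ is then at most $1/(1+2e^{-4\pi^2/\sigma^2})$. Relaxation thus gives an error exponent of order $1/\sigma^2$ at best, whereas the echo gives at least the order $M^{1/3}/\sigma^2$.

\section{Conclusions}\label{conclude}

We have shown that the phase coherence length limits an atomtronic SQUID that is operated by relaxation, and that this limit can be overcome by timing. A ring that is reconnected one sound transit time after it was cut acquires the winding nearest to $2\omega_s/\omega_0$. In the sound wave limit this protocol attains the bounds (\ref{Dmin}) and (\ref{heat}), which hold for all barrier protocols of the same duration. In the nonlinear lattice model it obeys the error bound (\ref{main}), and remains reliable for rings that are arbitrarily many coherence lengths long, if $l_\phi/\xi$ is large enough.

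These results concern a classical field in one dimension with a thin barrier. The constants in Eq.~(\ref{main}) have not been evaluated, and we do not claim that the power $1/3$ is optimal. Away from the plateau centers, the nonlinear proof requires that a weak link is left in place. A real optical barrier also displaces atoms when it is raised. For a symmetric barrier the resulting pulses are even under reflection, and do not affect $\chi$ to linear order, but they cause heating that Eq.~(\ref{heat}) does not include. This effect, and the transverse dynamics of a wide ring, remain to be studied for a specific experiment.

\end{document}
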